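\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator*{\osc}{osc}

\title[Sharp closeness condition for higher H\"older regularity]{The sharp closeness condition for higher H\"older regularity of nonlocal parabolic equations}
\author{Claude}
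\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solutions to a nonlinear nonlocal parabolic equation of order $2s$ are known to be $\alpha$-H\"older continuous, $\alpha<\min\{2s,1\}$, when the kernel coefficient is close enough to a translation invariant one. We determine how close it has to be. If the distance is at most $\delta$, up to an error of mean size $\eps$, it suffices that $\delta+\eps^{(2s-\alpha)/(n+2s)}\le c(1-\alpha)(2s-\alpha)$. This is sharp up to the constant $c$ as $\alpha$ approaches $\min\{2s,1\}$. The estimate also reaches the critical exponent given by the nonhomogeneous term.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview and main results}
Let $n\ge2$, $s\in(0,1)$ and $\lambda\ge1$, and let $\Omega\subset\R^n$ be open. We are concerned with the equation
\begin{equation}\label{eq}
\partial_tu+\cL_A^\Phi u=f\quad\text{in }\Omega_T=\Omega\times(0,T),
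\end{equation}
where the operator acts on test functions by
\[
\langle\cL_A^\Phi u,\varphi\rangle=\int_{\R^n}\int_{\R^n}\Phi\big(u(x,t)-u(y,t)\big)\big(\varphi(x)-\varphi(y)\big)\frac{A(x,y,t)}{|x-y|^{n+2s}}\,dx\,dy .
\]
The standing assumptions on the measurable kernel coefficient $A$ and on the nonlinearity $\Phi$ are
\begin{gather}
A(x,y,t)=A(y,x,t),\qquad\lambda^{-1}\le A\le\lambda\quad\text{in }\R^{2n}\times\R,\label{condA}\\
\Phi(0)=0,\qquad\lambda^{-1}\le\frac{\Phi(\xi)-\Phi(\xi')}{\xi-\xi'}\le\lambda\quad\text{for }\xi\ne\xi'.\label{condPhi}
\end{gather}

These assumptions alone give H\"older continuity with a small exponent. See \cite{CCV,FK}, and \cite{KW} for the optimal condition on the tails. Explicit higher exponents were found for the fractional $p$-Laplacian in \cite{BLSc,BLSt}, and for elliptic equations with irregular coefficients by Nowak \cite{N1}. The result that we improve is due to Byun, Kim and Kim \cite[Theorem 1.2]{BKK}. It says that for $f\in L^{q,r}_{\loc}$ and $\alpha<\min\{2s-\frac nq-\frac{2s}r,1\}$ there is $\delta>0$ such that solutions belong to $C^{\alpha,\frac\alpha{2s}}_{\loc}$ if $A$ is locally within uniform distance $\delta$ of a coefficient $a(x-y,t)$. Coefficients of small mean oscillation are treated in \cite{N2,N3} for elliptic equations, and in the parabolic Calder\'on--Zygmund theory of \cite{BKKu}. For nonlinear operators without coefficients, gradient regularity is proved in \cite{DKLN,BLS}.

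In the results with irregular coefficients just mentioned, the admissible distance is an unspecified function of the exponent. For local elliptic equations this function is known: the loss of H\"older regularity is proportional to the BMO seminorm of the coefficients, by \cite{BDGP} and the example of Meyers \cite{Me}. In the nonlocal case, the example of Balci, Diening, Kassmann and Lee \cite{BDKL} shows for $s>\frac12$ that one needs $\delta\le c(1-\alpha)$. We know of no matching sufficient condition in the literature.

The purpose of this paper is to find the admissible distance, both in the uniform norm and in the mean. We write $z=(x,t)$ and use the cylinders $Q_\rho(z_0)=B_\rho(x_0)\times I_\rho(t_0)$, where $I_\rho(t_0)=(t_0-\rho^{2s},t_0]$. The function spaces are recalled in Section \ref{sec2}.

\begin{defn*}[Weak solution]
Let $Q=B\times I$ be a cylinder and $f\in L^1(Q)$. A function
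\[
u\in L^2(I;W^{s,2}(B))\cap L^1(I;L^1_{2s}(\R^n))\cap C(\overline I;L^2(B))
\]
is a weak solution to \eqref{eq} in $Q$ if $\int_I\langle\cL_A^\Phi u,\varphi\rangle\,dt=\int_Q(u\,\partial_t\varphi+f\varphi)\,dz$ for all smooth $\varphi$ with compact support in the interior of $Q$. It is a local weak solution in $\Omega_T$ if it is a weak solution in every $Q\Subset\Omega_T$.
\end{defn*}

Let $\cT$ be the class of measurable functions $a:\R^n\times\R\to[\lambda^{-1},\lambda]$ that are even in the first variable.

\begin{defn*}[Closeness]
Let $\delta,\eps\ge0$. The coefficient $A$ is \emph{$(\delta,\eps)$-close} in $U\subset\R^{n+1}$ if for every $Q_\rho(z_0)\subset U$ there is $a\in\cT$ such that
\begin{equation}\label{close}
\frac1{\rho^{n+2}}\int_{I_\rho(t_0)}\int_{B_\rho(x_0)}\int_{B_\rho(x_0)}\frac{\big(|A(x,y,t)-a(x-y,t)|-\delta\big)_+}{|x-y|^{n+2s-2}}\,dx\,dy\,dt\le\eps .
\end{equation}
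\end{defn*}

The weight in \eqref{close} is integrable, and the condition is scale invariant. The assumption of \cite{BKK} gives $(\delta,0)$-closeness in small cylinders. The usual small BMO condition gives $(0,c\eps)$-closeness, see Appendix \ref{app}. This is the requirement that, for all cylinders $B\times I$,
\begin{equation}\label{bmo}
\fint_I\fint_B\fint_B|A(x,y,t)-\overline A_B(t)|\,dx\,dy\,dt\le\eps,\qquad\text{where }\overline A_B(t)=\fint_B\fint_BA(x,y,t)\,dx\,dy .
\end{equation}
No regularity in time is involved.

Throughout the paper we put
\[
d=n+2s .
\]
\emph{All statements also hold with $d=n$ if only coefficients $A$ independent of $t$ are admitted.} The two versions are proved together, and the second one covers elliptic equations. For $m\in[1,\infty]$ we set, with the usual modification if $m=\infty$,
\[
\Tail_m(u;z_0,R)=\bigg(\fint_{I_R(t_0)}\Big(R^{2s}\int_{\R^n\setminus B_{R/2}(x_0)}\frac{|u(y,t)|}{|y-x_0|^{n+2s}}\,dy\Big)^mdt\bigg)^{1/m}.
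\]

\begin{thm}[Higher H\"older regularity]\label{main}
There is $c_0=c_0(n,s,\lambda)>0$ with the following property. Let $0<\alpha<\min\{2s,1\}$ and $q,r,m\in[1,\infty]$ satisfy
\begin{equation}\label{data}
\alpha\le2s-\frac nq-\frac{2s}r,\qquad\alpha\le2s-\frac{2s}m .
\end{equation}
Suppose that $A$ is $(\delta,\eps)$-close in $Q_R(z_0)$, where
\begin{equation}\label{law}
\delta+\eps^{\frac{2s-\alpha}d}\le c_0(1-\alpha)(2s-\alpha).
\end{equation}
Then every weak solution to \eqref{eq} in $Q_R(z_0)$ satisfies, with $c=c(n,s,\lambda,\alpha,q,r,m)$,
\begin{equation}\label{est}
\begin{aligned}
R^\alpha[u]_{C^{\alpha,\frac\alpha{2s}}(Q_{R/2}(z_0))}\le c\bigg[&\Big(\fint_{Q_R(z_0)}u^2\,dz\Big)^{1/2}+\Tail_m(u;z_0,R)\\
&+R^{2s-\frac nq-\frac{2s}r}\|f\|_{L^{q,r}(Q_R(z_0))}\bigg].
\end{aligned}
\end{equation}
\end{thm}

\begin{rmk}
Let $u\in L^m_{\loc}(0,T;L^1_{2s}(\R^n))$ be a local weak solution with $f\in L^{q,r}_{\loc}(\Omega_T)$. It follows that $u\in C^{\alpha,\frac\alpha{2s}}_{\loc}(\Omega_T)$ if every point of $\Omega_T$ is interior to a cylinder as in the theorem. Compared with \cite[Theorem 1.2]{BKK}, the smallness condition is quantified and is required only in the mean. Moreover, $\alpha=2s-\frac nq-\frac{2s}r$ is allowed, and the tails may be unbounded in time. No larger $\alpha$ is possible: test \eqref{est} with $A=1$, $\Phi(\xi)=\xi$ and $u=\varphi(x/\rho,t/\rho^{2s})$ for a bump function $\varphi$, and let $\rho\to0$.
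\end{rmk}

The second result shows that both terms in \eqref{law} have the right size.

\begin{thm}[Optimality]\label{sharp}
Let $\lambda>1$ and $\Phi(\xi)=\xi$. There are $C_0>0$ and $\alpha_0<\min\{2s,1\}$, depending only on $n,s,\lambda$, with the following property. If $\alpha_0\le\alpha<\min\{2s,1\}$ and
\[
\delta+\eps^{\frac{2s-\alpha}d}\ge C_0(1-\alpha)(2s-\alpha),
\]
then there are a coefficient $A$ that is $(\delta,\eps)$-close in $\R^{n+1}$, with $a\equiv1$ in \eqref{close}, and a continuous local weak solution $u\in L^\infty(\R;L^1_{2s}(\R^n))$ of $\partial_tu+\cL_A^\Phi u=0$ in $\R^{n+1}$ such that $u(x,0)=|x|^{\alpha-1}x_1$.
\end{thm}

Let $\alpha_*(\delta,\eps)$ be the supremum of all $\alpha\in(0,1)$ such that, for $f=0$, all $\Phi$ and all $A$ that are $(\delta,\eps)$-close in $\Omega_T$, every local weak solution $u\in L^\infty_{\loc}(0,T;L^1_{2s}(\R^n))$ belongs to $C^{\alpha,\frac\alpha{2s}}_{\loc}(\Omega_T)$. The two theorems determine the loss of regularity.

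\begin{cor}\label{loss}
Let $\lambda>1$. As $\delta\to0$ and $\eps\to0$,
\[
\min\{2s,1\}-\alpha_*(\delta,0)\asymp\begin{cases}\delta&\text{if }s\ne\frac12,\\ \sqrt\delta&\text{if }s=\frac12,\end{cases}
\]
and
\[
\min\{2s,1\}-\alpha_*(0,\eps)\ \begin{cases}\sim d\,\dfrac{\log\log(1/\eps)}{\log(1/\eps)}&\text{if }s<\frac12,\\[2.5mm] \sim2d\,\dfrac{\log\log(1/\eps)}{\log(1/\eps)}&\text{if }s=\frac12,\\[2.5mm] \asymp\eps^{\frac{2s-1}d}&\text{if }s>\frac12.\end{cases}
\]
Here $\sim$ means that the quotient tends to $1$, and $\asymp$ that it stays between positive constants depending on $n,s,\lambda$. The second formula also holds if $(0,\eps)$-closeness is replaced by \eqref{bmo}.
\end{cor}

\begin{rmk}
Thus the linear dependence on the BMO seminorm, valid for local elliptic equations, fails for every $s\in(0,1)$. Also, the exponent $\min\{2s,1\}$ is out of reach as soon as $\delta+\eps>0$. We do not determine the best value of $c_0$, and the constant $c$ in \eqref{est} comes from a compactness argument.
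\end{rmk}

\subsection{Plan of the paper}
We reduce Theorem \ref{main} to a Liouville theorem by blow-up, in the manner of Serra \cite{Se}; see also \cite{FR}. All dependence on $\alpha$ that matters for \eqref{law} is then confined to the Liouville theorem. To prove it we apply the De Giorgi--Nash estimate to differences of the solution, as in \cite{CCV,DKLN}. We pass from second to first differences by the classical identity behind Marchaud's inequality, which is also used in \cite{BLSc}. We arrange these steps as one absorption argument, in which the factors $1-\alpha$ and $2s-\alpha$ are each lost only once. The power of $\eps$ arises because \eqref{close} gives no control of the jumps from a unit cylinder to distances beyond $\eps^{-1/d}$.

Section \ref{section-prelim} fixes notation and collects the basic estimates. Section \ref{sec3} contains the absorption argument, and Section \ref{sec4} the blow-up. Theorem \ref{main} is proved in Section \ref{sec5}, and Theorem \ref{sharp} and Corollary \ref{loss} in Section \ref{sec6}. Appendix \ref{app} compares \eqref{bmo} with \eqref{close}.

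\section{Preliminaries and notations}\label{sec2}\label{section-prelim}
Unless stated otherwise, $c$ denotes a positive constant that depends only on $n,s,\lambda$. In particular, it does not depend on $\alpha$. We use the following notation.
\begin{enumerate}
\item $\gamma=2s-\alpha$ and $\Theta=(1-\alpha)\gamma$. Centers of balls, intervals and cylinders are omitted when they are the origin.
\item $d\mu=|x-y|^{-n-2s}\,dx\,dy$, $Dv=v(x)-v(y)$, and $[v]^2_{W^{s,2}(B)}=\iint_{B\times B}|Dv|^2\,d\mu$. The space $W_0^{s,2}(B)$ consists of the functions in $W^{s,2}(\R^n)$ that vanish outside $B$. It is normed by $[v]=[v]_{W^{s,2}(\R^n)}$, and its dual is $W^{-s,2}(B)$.
\item $L^1_{2s}(\R^n)=L^1(\R^n,(1+|y|)^{-n-2s}dy)$ and $L^{q,r}(B\times I)=L^r(I;L^q(B))$. The seminorm of $C^{\alpha,\frac\alpha{2s}}$ is the supremum of $|v(z)-v(z')|/(|x-x'|^\alpha+|t-t'|^{\frac\alpha{2s}})$.
\item $v_h(x,t)=v(x+h,t)$ and $\tau_hv=v_h-v$ for $h\in\R^n$.
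\item $\cL_G^\Phi$ is defined as above for any bounded symmetric $G$. We write $\cL_G$ if $\Phi(\xi)=\xi$.
\end{enumerate}
By the symmetry of $A$, replacing $\Phi$ with its odd part does not change $\cL_A^\Phi$. We therefore assume that $\Phi$ is odd. If $u$ is a solution, then $(u(x_0+Rx,t_0+R^{2s}t)-b)/M$ solves an equation of the same type. It has the rescaled coefficient, the nonlinearity $\Phi(M\cdot)/M$, and the right-hand side $R^{2s}M^{-1}f(x_0+Rx,t_0+R^{2s}t)$. This preserves \eqref{condA}, \eqref{condPhi} and closeness.

We measure oscillations by the seminorm
\[
E(v;Q_\rho(z_0))=\min_{b\in\R}\ \sup_{t\in I_\rho(t_0)}\Big(\fint_{B_\rho(x_0)}|v(x,t)-b|^2\,dx\Big)^{1/2}.
\]
Minimizing constants for $Q_\rho(z_0)$ and $Q_{2\rho}(z_0)$ differ by at most $c(n)E(v;Q_{2\rho}(z_0))$. Hence, if $\sigma>0$, $E(v;Q_{2^iR}(z_0))\le M2^{i\sigma}$ for $0\le i\le j$, and $b$ is a minimizing constant for $Q_R(z_0)$, then
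\begin{equation}\label{tele}
\sup_{t\in I_{2^jR}(t_0)}\Big(\fint_{B_{2^jR}(x_0)}|v-b|^2\,dx\Big)^{1/2}\le c(n,\sigma)M2^{j\sigma}.
\end{equation}

The first lemma is a standard energy estimate. The option of subtracting a weighted mean goes back to \cite{GS}.

\begin{lem}[Caccioppoli-type estimate]\label{cacc}
Let $0<\rho<R$, and fix $\psi\in C_c^\infty(B_{(R+\rho)/2};[0,1])$ with $\psi=1$ in $B_\rho$. Let $u$ be a weak solution in $Q_R$ with $f=f_1+f_2$, and let $\frac n{2sq}+\frac1r<1$. Put $v=u-b$, where $b$ is a constant or $b(t)=\int u\psi^2dx/\int\psi^2dx$. Then
\begin{multline*}
\sup_{t\in I_\rho}\|v(t)\|_{L^2(B_\rho)}+\Big(\int_{I_\rho}[u]^2_{W^{s,2}(B_\rho)}dt\Big)^{1/2}\\
\le c\Big(\|v\|_{L^2(Q_R)}+\int_{I_R}\int_{\R^n\setminus B_R}\frac{|v|\,dy\,dt}{|y|^{n+2s}}+\|f_1\|_{L^{q,r}(Q_R)}+\|f_2\|_{L^{\infty,1}(Q_R)}\Big),
\end{multline*}
where $c$ also depends on $q,r,\rho,R$ and $\psi$.
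\end{lem}

\begin{proof}
We have $\cL_A^\Phi u=\cL_Kv$ with $K=A\Phi(Du)/Du\in[\lambda^{-2},\lambda^2]$. Here and below, a quotient $0/0$ is read as $1$. Let $\eta(t)\in[0,1]$ be smooth, zero near $-R^{2s}$ and equal to $1$ on $I_\rho$. Put $V=v\psi\eta$ and $Y^2=\sup_{I_R}\|V\|_{L^2}^2+\int_{I_R}[V]^2dt$.

We test the equation with $v\psi^2\eta^2$. This is justified by mollification in time, as in \cite[Lemma 3.2]{BKK}. The weighted mean is absolutely continuous by the equation, and its derivative does not contribute because $\int v\psi^2dx=0$. The identity $Dv\,D(v\psi^2)=|D(v\psi)|^2-v(x)v(y)|D\psi|^2$ then gives
\[
Y^2\le c\|v\|^2_{L^2(Q_R)}+cY\Big(\int_{I_R}\int_{\R^n\setminus B_R}\frac{|v|\,dy\,dt}{|y|^{n+2s}}+\|f_2\|_{L^{\infty,1}}\Big)+c\|f_1\|_{L^{q,r}}\|V\|_{L^{q',r'}}.
\]
With $\vartheta=\frac n{2sq}<\frac1{r'}$, the inequalities of H\"older and Sobolev give $\|V\|_{L^{2q'}}\le c\|V\|_{L^2}^{1-\vartheta}[V]^\vartheta$ at almost every time. Thus $\|V\|_{L^{q',r'}}\le cY$, and Young's inequality finishes the proof.
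\end{proof}

The next lemma is the De Giorgi--Nash estimate for the linear equation. It follows from \cite[Lemma 2.7]{BKK}, applied on slightly smaller cylinders; see also \cite[Theorem 1.5]{KW}.

\begin{lem}\label{dgn}
There is $\beta=\beta(n,s,\lambda)\in(0,s)$ with the following property. Let $K$ be symmetric with $\lambda^{-2}\le K\le\lambda^2$, and let $v$ be a weak solution to $\partial_tv+\cL_Kv=0$ in $Q_R$. Then for $\rho\le R/8$,
\[
\osc_{Q_\rho}v\le c\Big(\frac\rho R\Big)^{2\beta}\sup_{t\in I_R}\sum_{j\ge0}2^{-2sj}\Big(\fint_{B_{2^jR}}v^2\,dx\Big)^{1/2}.
\]
\end{lem}

We also use the existence theorem of Lions, see \cite[Chapter III]{Sh}. For $K$ as above and $F\in L^2(I_R;W^{-s,2}(B_R))$, there is $e\in L^2(I_R;W_0^{s,2}(B_R))\cap C(\overline{I_R};L^2(B_R))$ with zero initial values such that
\begin{equation}\label{lions}
\partial_te+\cL_Ke=F\quad\text{in }Q_R,\qquad\sup_{t\in I_R}\|e(t)\|_{L^2}\le\lambda\|F\|_{L^2(I_R;W^{-s,2}(B_R))}.
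\end{equation}

\section{Entire solutions of the homogeneous equation}\label{sec3}
For functions on $\R^{n+1}_-=\R^n\times(-\infty,0]$ we define the seminorms
\[
\|v\|_\rho=\sup_{z_0\in\R^{n+1}_-}\Big(\fint_{B_\rho(x_0)}v(x,t_0)^2\,dx\Big)^{1/2},\qquad O_\rho(v)=\sup_{z_0\in\R^{n+1}_-}E(v;Q_\rho(z_0)).
\]
For $\ell\le\rho$ and $|h|\le\rho$ they satisfy
\begin{equation}\label{norms}
O_\rho(v)\le\|v\|_\rho\le c\|v\|_\ell,\qquad\|\tau_hv\|_\rho\le cO_{2\rho}(v),\qquad\|v\|_\rho\le\|v\|_{2\rho}+cO_{2\rho}(v).
\end{equation}
The first statement follows by covering $B_\rho(x_0)$ with balls of radius $\ell$. The second follows from $B_\rho(x_0+h)\subset B_{2\rho}(x_0)$. For the third, subtract from $v(\cdot,t_0)$ its mean over $B_{2\rho}(x_0)$, whose modulus is at most $\|v\|_{2\rho}$.

Let $0<\alpha<\min\{2s,1\}$. We call $u$ an \emph{entire solution of growth $\alpha$} if it is a weak solution with $f=0$ in every cylinder contained in $\R^{n+1}_-$, and $\sup_{\rho\ge1}\rho^{-\alpha}O_\rho(u)<\infty$. For such $u$, the number
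\[
S=\sup\big\{\rho^{-\alpha}\|\tau_hu\|_\rho:\ \rho\ge1,\ |h|\le\rho\big\}
\]
is finite by \eqref{norms}. If $S=0$, then $u$ does not depend on $x$, and so it is constant by the equation. For a bounded symmetric $G$ we put
\[
\cD(G;Q_R(z_0))=R^{-n/2}\big\|\cL_G^\Phi u\big\|_{L^2(I_R(t_0);W^{-s,2}(B_R(x_0)))}.
\]
We identify $a\in\cT$ with the coefficient $a(x-y,t)$.

\begin{lem}\label{key}
Let $u$ be an entire solution of growth $\alpha$ and let $H\ge0$. Suppose that for all $R\ge1$ and $z_0\in\R^{n+1}_-$ there is $a\in\cT$ with $\cD(A-a;Q_R(z_0))\le HR^\alpha$. Then
\[
(1-\alpha)S\le cH .
\]
\end{lem}

\begin{proof}
With $\beta$ from Lemma \ref{dgn}, define
\[
N=\sup\big\{\ell^{\beta-\alpha}\rho^{-\beta}O_\rho(\tau_hu):\ 1\le\ell\le\rho,\ |h|\le\ell\big\}.
\]
By \eqref{norms}, $N\le cS<\infty$. In Steps 1 and 2, let $\ell,\rho,h$ be as in this supremum.

\medskip\noindent\textbf{Step 1: Comparison for the differences.}
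Fix $z_0\in\R_-^{n+1}$, at which all cylinders in this step are centered. Let $R=M\rho$ with $M\ge8$, and take $a$ from the assumption for $Q_{2R}$. Then $\partial_tu+\cL_a^\Phi u=F$ with $F=\cL_{a-A}^\Phi u$. Since $a$ is translation invariant, $w=\tau_hu$ solves
\[
\partial_tw+\cL_Kw=F_h-F\quad\text{in }Q_R,\qquad K=a\,\frac{\Phi(Du_h)-\Phi(Du)}{Du_h-Du}\in[\lambda^{-2},\lambda^2],
\]
where $\langle F_h,\varphi\rangle=\langle F,\varphi(\cdot-h)\rangle$. The kernel $K$ is symmetric because $a$ is even and $\Phi$ is odd. As $|h|\le R$, the norm of $F_h-F$ in $L^2(I_R;W^{-s,2}(B_R))$ is at most $cHR^{n/2+\alpha}$. Let $e$ be the solution from \eqref{lions} with this right-hand side. Then
\[
\sup_{t\in I_R}\|e(t)\|_{L^2(\R^n)}\le cHR^{n/2+\alpha}.
\]

Let $b$ be a minimizing constant for $E(w;Q_R)$. The function $v=w-b-e$ solves $\partial_tv+\cL_Kv=0$ in $Q_R$. By \eqref{tele} with $\sigma=\beta$,
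\[
\sup_{t\in I_R}\Big(\fint_{B_{2^jR}}v^2\,dx\Big)^{1/2}\le cN\ell^{\alpha-\beta}(2^jR)^\beta+cHR^\alpha\qquad(j\ge0).
\]
Lemma \ref{dgn} therefore gives
\[
E(w;Q_\rho)\le\osc_{Q_\rho}v+E(e;Q_\rho)\le cM^{-\beta}N\ell^{\alpha-\beta}\rho^\beta+cM^{n/2+1}H\rho^\alpha .
\]
We fix $M=M(n,s,\lambda)$ with $cM^{-\beta}\le\frac12$ and take the supremum over $z_0$. This yields
\begin{equation}\label{small}
O_\rho(\tau_hu)\le\tfrac12N\ell^{\alpha-\beta}\rho^\beta+cH\rho^\alpha .
\end{equation}

\medskip\noindent\textbf{Step 2: Doubling the increment.}
We use the identity
\begin{equation}\label{march}
2\tau_hu=\tau_{2h}u-\tau_h\tau_hu .
\end{equation}
By \eqref{norms},
\begin{equation}\label{second}
O_\rho(\tau_h\tau_hu)\le c\|\tau_h\tau_hu\|_\ell\le cO_{2\ell}(\tau_hu)\le cN\ell^\alpha .
\end{equation}
If $\rho\ge2\ell$, it follows from \eqref{march}, \eqref{second} and $\alpha<1$ that
\[
O_\rho(\tau_hu)\le\tfrac12N(2\ell)^{\alpha-\beta}\rho^\beta+cN\ell^\alpha\le\Big(2^{-\beta}+c\Big(\frac\ell\rho\Big)^\beta\Big)N\ell^{\alpha-\beta}\rho^\beta .
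\]
Choose $M_1=M_1(n,s,\lambda)\ge2$ such that $\vartheta=2^{-\beta}+cM_1^{-\beta}<1$. We use the last estimate when $\rho\ge M_1\ell$. When $\ell\le\rho<M_1\ell$ we use \eqref{small} and $\rho^\alpha\le M_1\ell^{\alpha-\beta}\rho^\beta$. Together they give $N\le\max\{\vartheta N,\frac12N+cM_1H\}$. Since $N$ is finite, $N\le cH$.

\medskip\noindent\textbf{Step 3: Return to first differences.}
Let $\rho\ge1$ and $|h|\le\rho$. By \eqref{march}, the last inequality in \eqref{norms}, and \eqref{second} with $\ell=\rho$,
\[
2\|\tau_hu\|_\rho\le\|\tau_{2h}u\|_{2\rho}+cO_{2\rho}(\tau_{2h}u)+\|\tau_h\tau_hu\|_\rho\le(2^\alpha S+cN)\rho^\alpha .
\]
Hence $(2-2^\alpha)S\le cN\le cH$. Finally, $2-2^\alpha\ge1-\alpha$ by convexity.
\end{proof}

To apply Lemma \ref{key} we have to bound $\cD$ in terms of $S$. We begin with the estimates that do not use closeness.

\begin{lem}\label{energy}
Let $u$ be an entire solution of growth $\alpha\ge s$. Fix $\psi_1\in C_c^\infty(B_1)$ with $\int\psi_1=1$, and put $b(t)=\int u(x,t)\psi_1(x)\,dx$. Then for all $t\le0$ and $j\ge0$,
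\begin{equation}\label{slice}
\Big(\fint_{B_{2^j}}|u-b(t)|^2\,dx\Big)^{1/2}\le cS2^{j\alpha},\qquad\int_{\R^n\setminus B_1}\frac{|u-b(t)|}{|y|^{n+2s}}\,dy\le\frac{cS}\gamma .
\end{equation}
Moreover, for every bounded symmetric $G$,
\begin{equation}\label{Dinf}
\cD(G;Q_1)\le\frac{cS}\gamma\|G\|_{L^\infty},\qquad\sup_{t\in I_4}|b(t)-b(0)|\le\frac{cS}\gamma .
\end{equation}
\end{lem}

\begin{proof}
For $\rho\ge1$ and fixed $t$,
\[
\fint_{B_\rho}\fint_{B_\rho}|Du|^2\,dx\,dy\le c\sup_{|h|\le2\rho}\|\tau_hu\|_{2\rho}^2\le cS^2\rho^{2\alpha}.
\]
Comparing the means over the balls $B_{2^i}$, $0\le i\le j$, gives the first estimate in \eqref{slice}. The constant is uniform because $\alpha\ge s$. The second estimate follows since $\sum_j2^{-j\gamma}\le c/\gamma$.

Apply Lemma \ref{cacc} with $\rho=4$, $R=8$ and the weighted mean, which differs from $b(t)$ by at most $cS$. We get $\int_{I_4}[u]^2_{W^{s,2}(B_4)}dt\le c(S/\gamma)^2$. For $\varphi\in W^{s,2}_0(B_1)$, split the integral below into $B_2\times B_2$ and its complement. By \eqref{slice} and $\|\varphi\|_{L^2}\le c[\varphi]$,
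\[
\iint_{\R^{2n}}|Du||D\varphi|\,d\mu\le c\big([u]_{W^{s,2}(B_2)}+S/\gamma\big)[\varphi].
\]
This implies the first estimate in \eqref{Dinf}. It also implies the second, because $b'=-\langle\cL_A^\Phi u,\psi_1\rangle$.
\end{proof}

\section{Higher H\"older regularity by blow-up}\label{sec4}
We say that $\mathrm L(\alpha,\delta,\eps)$ holds if every entire solution of growth $\alpha$ is constant, for all $\Phi$ and all $A$ that are $(\delta,\eps)$-close in $\R^{n+1}_-$. In this section, constants may also depend on $\alpha,q,r,m,\delta,\eps$.

\begin{lem}\label{blow}
Assume that $0<\alpha<\min\{2s,1\}$, that \eqref{data} is satisfied, and that $\mathrm L(\alpha,\delta,\eps)$ holds. Then there are $\eps'>\eps$ and $c$ such that \eqref{est} holds for every weak solution in $Q_R(z_0)$ whose coefficient is $(\delta,\eps')$-close in $Q_R(z_0)$.
\end{lem}

\begin{proof}
\textbf{Step 1: Normalization.}
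By scaling, we may assume $Q_R(z_0)=Q_1$. Let $\mathcal M$ be the bracket in \eqref{est}, which we may take to be finite and positive. Lemma \ref{cacc} gives $\sup_{I_{7/8}}\|u(t)\|_{L^2(B_{7/8})}\le c\mathcal M$. The function $u\one_{B_{7/8}}$ is a weak solution in $Q=Q_{3/4}$ with right-hand side $f+f_2$, where
\[
f_2(x,t)=2\int_{\R^n\setminus B_{7/8}}\big(\Phi(u(x,t))-\Phi(u(x,t)-u(y,t))\big)\frac{A(x,y,t)}{|x-y|^{n+2s}}\,dy .
\]
By \eqref{condPhi}, $\|f_2\|_{L^{\infty,m}(Q)}\le c\mathcal M$. After division by $c\mathcal M$, it is enough to consider weak solutions $u$ in $Q$ with right-hand side $f_1+f_2$ and
\begin{equation}\label{normal}
\sup_{t\in I_{3/4}}\|u(t)\|_{L^2(\R^n)}+\|f_1\|_{L^{q,r}(Q)}+\|f_2\|_{L^{\infty,m}(Q)}\le1 .
\end{equation}

For $z\in Q$, let $\theta(z)\in(0,1)$ be the largest radius with $Q_{\theta(z)}(z)\subset Q$. We claim that there are $\eps'>\eps$ and $c$ such that $(\delta,\eps')$-closeness in $Q$ implies
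\begin{equation}\label{claim}
\Psi(z,\rho):=\theta(z)^{n/2+\alpha}\rho^{-\alpha}E(u;Q_\rho(z))\le c\qquad\text{for all }z\in Q,\ 0<\rho\le\theta(z).
\end{equation}
Since $\theta$ is bounded below on $Q_{1/2}$, estimate \eqref{est} follows from \eqref{normal} and \eqref{claim} by Campanato's argument, see \cite[Lemma 2.1]{BKK}.

\medskip\noindent\textbf{Step 2: The blow-up sequence.}
Suppose that the claim is false. Then for each $k\ge1$ there is a solution $u_k$ satisfying \eqref{normal}, with a nonlinearity $\Phi_k$ and a $(\delta,\eps+\frac1k)$-close coefficient $A_k$, such that the corresponding $\Psi_k$ exceeds $k$ at some point and some radius $\sigma_k$. By \eqref{normal},
\begin{equation}\label{triv}
\Psi_k(z,\rho)\le c(\theta(z)/\rho)^{n/2+\alpha}.
\end{equation}
Hence $M_k=\sup\{\Psi_k(z,\rho):z\in Q,\ \sigma_k\le\rho\le\theta(z)\}$ is finite, and $M_k>k$. Choose $(z_k,\rho_k)$ in this range with $\Psi_k(z_k,\rho_k)\ge M_k/2$. Put $\theta_k=\theta(z_k)$, $R_k=\theta_k/\rho_k$ and $E_k=E(u_k;Q_{\rho_k}(z_k))$. Then $R_k\to\infty$ by \eqref{triv}, and
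\begin{equation}\label{Ek}
E_k\ge\tfrac k2\,\theta_k^{-n/2}R_k^{-\alpha}\ge\tfrac k2\,\rho_k^\alpha .
\end{equation}
With a minimizing constant $b_k$ for $E_k$, define
\[
v_k(x,t)=\frac{u_k(x_k+\rho_kx,t_k+\rho_k^{2s}t)-b_k}{E_k}.
\]
Then $E(v_k;Q_1)=1$, and $v_k$ is a weak solution in $Q_{R_k}$ with rescaled data $\tilde A_k$, $\tilde\Phi_k$ and $\tilde f_{1,k}+\tilde f_{2,k}$. By \eqref{data}, \eqref{normal} and \eqref{Ek},
\begin{equation}\label{fk}
\|\tilde f_{1,k}\|_{L^{q,r}(Q_{R_k})}+\|\tilde f_{2,k}\|_{L^{\infty,m}(Q_{R_k})}\le\rho_k^\alpha/E_k\le2/k .
\end{equation}

Let $\kappa=2^{-1-\frac1{2s}}$. If $z\in Q_{\kappa\theta_k}(z_k)$, then $Q_{\kappa\theta_k}(z)\subset Q_{\theta_k}(z_k)$, and so $\theta(z)\ge\kappa\theta_k$. The choice of $(z_k,\rho_k)$ therefore gives
\begin{equation}\label{growE}
E(v_k;Q_\rho(z))\le c\rho^\alpha\qquad\text{for }z\in Q_{\kappa R_k},\ 1\le\rho\le\kappa R_k .
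\end{equation}
Put $R_k'=\kappa R_k/2$, and let $k$ be so large that $R_k'\ge1$. We assert that
\begin{equation}\label{grow}
\Big(\fint_{B_R}v_k(x,t)^2\,dx\Big)^{1/2}\le cR^\alpha\qquad\text{for all }R\ge1,\ t\in I_{\min\{R,R_k'\}}.
\end{equation}
For $R\le R_k'$ this follows from \eqref{growE} and \eqref{tele}. For $R\ge R_k'$, \eqref{normal} and \eqref{Ek} give
\[
\Big(\fint_{B_R}|v_k+b_k/E_k|^2\,dx\Big)^{1/2}\le c\,\theta_k^{-n/2}/E_k\le cR_k^\alpha .
\]
Taking $R=R_k'$ here shows that $|b_k|/E_k\le cR_k^\alpha$, and \eqref{grow} follows.

\medskip\noindent\textbf{Step 3: Passage to the limit.}
Fix $R\ge1$. By \eqref{grow} and $\alpha<2s$, the $v_k$ are bounded in $L^\infty(I_R;L^1_{2s})$ for large $k$. By Lemma \ref{cacc} and \eqref{fk}, they are bounded in $L^2(I_R;W^{s,2}(B_{2R}))$. The equation then bounds $\partial_tv_k$ in $L^1(I_R;W^{-l,2}(B_R))$ for an integer $l>\frac n2+1$. These two bounds give relative compactness in $L^2(Q_R)$, by \cite[Corollary 4]{Si}. Along a diagonal subsequence, $v_k\to v$ in $L^2(Q_R)$ for every $R$, and $v$ inherits the bounds. By \eqref{grow}, the convergence also holds in $L^1(I_R;L^1_{2s})$. We may assume that $\tilde\Phi_k\to\Phi$ locally uniformly and that $\tilde A_k\to A$ weakly-$*$ in $L^\infty$. The limits satisfy \eqref{condA} and \eqref{condPhi}, and $A$ is independent of $t$ if the $A_k$ are.

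Let $\varphi$ be a test function in $Q_R$. We show that
\begin{equation}\label{L1}
\tilde\Phi_k(Dv_k)D\varphi\to\Phi(Dv)D\varphi\quad\text{in }L^1(d\mu\,dt).
\end{equation}
On $\{|x-y|<\eta\}$ with $\eta\le1$, both sides have norm at most $c(\varphi,R)\eta^{1-s}$, by the Cauchy--Schwarz inequality and the energy bound. On $\{|x-y|\ge\eta\}$ we have
\[
\frac{|D\varphi|}{|x-y|^{n+2s}}\le c(\varphi,R,\eta)\Big(\frac{\one_{B_R}(x)}{(1+|y|)^{n+2s}}+\frac{\one_{B_R}(y)}{(1+|x|)^{n+2s}}\Big)
\]
and $|\tilde\Phi_k(Dv_k)-\Phi(Dv)|\le\lambda|D(v_k-v)|+|\tilde\Phi_k(Dv)-\Phi(Dv)|$. The convergence in $L^1(I_R;L^1_{2s})$ and dominated convergence now give \eqref{L1}.

By \eqref{L1}, \eqref{fk} and the weak-$*$ convergence of $\tilde A_k$, we obtain $\partial_tv+\cL_A^\Phi v=0$. In particular, $\partial_tv\in L^2(I_R;W^{-s,2}(B_R))$ for every $R$, so $v$ is continuous in time with values in $L^2_{\loc}$. Estimate \eqref{growE} passes to the limit. Thus $v$ is an entire solution of growth $\alpha$.

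Next, fix a cylinder in $\R^{n+1}_-$. For large $k$, the coefficient $\tilde A_k$ satisfies \eqref{close} on it with $\eps+\frac1k$ and some $a_k\in\cT$. A subsequence of $a_k$ converges weakly-$*$ to some $a\in\cT$. The left-hand side of \eqref{close} is a convex continuous functional of $A-a$ on the $L^2$ space of a finite weighted measure. It is therefore weakly lower semicontinuous, and $A$ is $(\delta,\eps)$-close in $\R^{n+1}_-$.

\medskip\noindent\textbf{Step 4: Conclusion.}
By $\mathrm L(\alpha,\delta,\eps)$, $v$ equals a constant $b$. Lemma \ref{cacc}, applied to $v_k-b$ with $\rho=1$ and $R=2$, shows that $\sup_{I_1}\|v_k(t)-b\|_{L^2(B_1)}\to0$. This contradicts $E(v_k;Q_1)=1$.
\end{proof}

A first application is the qualitative version of Theorem \ref{main}. We need it for the single exponent
\[
\alpha_1=2s-\gamma_1,\qquad\text{where }\gamma_1=\frac s{2-s}<1 .
\]
One checks directly that $s<\alpha_1<\min\{2s,1\}$ and $\alpha_1-s=(1-s)\gamma_1$.

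\begin{cor}\label{qual}
There is $\eps_1=\eps_1(n,s,\lambda)\in(0,1)$ such that \eqref{est} holds with $\alpha=\alpha_1$, $q=r=m=\infty$ and $c=c(n,s,\lambda)$ whenever $A$ is $(0,\eps_1)$-close in $Q_R(z_0)$.
\end{cor}

\begin{proof}
A coefficient that is $(0,0)$-close in $\R^{n+1}_-$ agrees there with an element of $\cT$. Lemma \ref{key} with $H=0$ therefore gives $\mathrm L(\alpha_1,0,0)$, and Lemma \ref{blow} applies.
\end{proof}

\section{Higher H\"older regularity under the sharp condition}\label{sec5}
Constants again depend only on $n,s,\lambda$. A $(\delta,\eps)$-close coefficient is $(0,\eps+c\delta)$-close. We may therefore fix $\eps_2=\eps_2(n,s,\lambda)\in(0,1)$ such that Corollary \ref{qual} applies whenever $\delta,\eps\le\eps_2$.

\begin{lem}\label{defect}
Let $\alpha_1\le\alpha<\min\{2s,1\}$ and $\delta,\eps\in(0,\eps_2]$. Let $u$ be an entire solution of growth $\alpha$ whose coefficient is $(\delta,\eps)$-close in $\R^{n+1}_-$. Then for all $R\ge1$ and $z_0\in\R^{n+1}_-$ there is $a\in\cT$ with
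\[
\cD(A-a;Q_R(z_0))\le c\,\frac{\delta+\eps^{\gamma/d}}\gamma\,SR^\alpha .
\]
\end{lem}

\begin{proof}
Replace $u$ with $R^{-\alpha}u(x_0+Rx,t_0+R^{2s}t)$. This does not increase $S$, and it divides $\cD$ by $R^\alpha$. So we may assume $Q_R(z_0)=Q_1$. Note that $\gamma\le\gamma_1<1\le d/2$.

\medskip\noindent\textbf{Step 1: A pointwise bound.}
Let $b(t)$ be as in Lemma \ref{energy}. By \eqref{slice} and \eqref{Dinf}, the bracket in \eqref{est} for $u-b(0)$ on $Q_4$, with $m=\infty$, is at most $cS/\gamma$. Corollary \ref{qual} gives
\begin{equation}\label{point}
|Du|\le\frac{cS}\gamma|x-y|^{\alpha_1},\qquad|u(x,t)-b(t)|\le\frac{cS}\gamma\qquad\text{for }x,y\in B_2,\ t\in I_1 .
\end{equation}

\medskip\noindent\textbf{Step 2: Choice of $a$.}
For $j\ge0$, let $a_j\in\cT$ satisfy \eqref{close} on $Q_{2^{j+2}}$. If $A$ is independent of $t$, Jensen's inequality allows us to take $a_j$ independent of $t$. Define $a\in\cT$ by
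\[
a(h,t)=a_0(h,t)\ \text{ for }|h|<1,\qquad a(h,t)=a_j(h,t)\ \text{ for }2^j\le|h|<2^{j+1},\ j\ge0 .
\]
Write $A-a=G'+G$, where $G'$ is the truncation of $A-a$ at the levels $\pm\delta$. Both parts are symmetric, and $|G|=(|A-a|-\delta)_+\le\lambda$. By \eqref{Dinf}, $\cD(G';Q_1)\le c\delta S/\gamma$. We split $G$ further into $G_0=G\one_{\{|x-y|<1\}}$ and $G_1=G-G_0$.

\medskip\noindent\textbf{Step 3: Short jumps.}
By \eqref{point} and the Cauchy--Schwarz inequality,
\[
\cD(G_0;Q_1)^2\le c\Big(\frac S\gamma\Big)^2\int_{I_1}\iint_{B_2\times B_2}\frac{|G_0|}{|x-y|^{n+2s-2\alpha_1}}\,dx\,dy\,dt .
\]
Let $\eta=\eps^{1/(2-2s)}$. We use $|G_0|\le\lambda$ where $|x-y|<\eta$, and \eqref{close} elsewhere. The integral is then at most $c\eta^{2\alpha_1-2s}+c\eps\eta^{2\alpha_1-2}\le c\eps^{\gamma_1}$. Since $\gamma_1/2\ge\gamma/d$,
\[
\cD(G_0;Q_1)\le c\,\eps^{\gamma/d}S/\gamma .
\]

\medskip\noindent\textbf{Step 4: Long jumps.}
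For $(x,t)\in Q_1$ and $j\ge0$, put
\[
\omega_j(x,t)=2^{-jn}\int_{\{2^j\le|x-y|<2^{j+1}\}}|G(x,y,t)|\,dy\le c .
\]
In this integral $a=a_j$, $y\in B_{2^{j+2}}$, and $|x-y|^{n+2s-2}\le c2^{j(n+2s-2)}$. Thus \eqref{close} on $Q_{2^{j+2}}$ gives
\[
\int_{Q_1}\omega_j\,dz\le c\,2^{-jn}2^{j(n+2s-2)}2^{j(n+2)}\eps=c\,2^{j(n+2s)}\eps .
\]
If $A$ is independent of $t$, we gain the factor $|I_1|/|I_{2^{j+2}}|\le2^{-2sj}$. In both cases,
\[
\|\omega_j^{1/2}\|_{L^2(Q_1)}\le c\mu_j,\qquad\text{where }\mu_j=\min\{1,(2^{jd}\eps)^{1/2}\}.
\]

Write $|Du|\le|u(x,t)-b(t)|+|u(y,t)-b(t)|$. We estimate the first term by \eqref{point}. For the second we use the Cauchy--Schwarz inequality in $y$ and \eqref{slice}. For $\varphi\in W_0^{s,2}(B_1)$ this gives
\[
|\langle\cL_{G_1}^\Phi u,\varphi\rangle|\le c\sum_{j\ge0}2^{-2sj}\Big(\frac S\gamma+S2^{j\alpha}\Big)\int_{B_1}\omega_j^{1/2}|\varphi|\,dx .
\]
By Minkowski's inequality,
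\[
\cD(G_1;Q_1)\le\frac{cS}\gamma\sum_{j\ge0}2^{-2sj}\mu_j+cS\sum_{j\ge0}2^{-\gamma j}\mu_j .
\]
Since $\mu_j\le(2^{jd}\eps)^{\gamma/d}$ and $2s-\gamma=\alpha\ge s$, the first sum is at most $c\eps^{\gamma/d}$. For the second, let $J$ be the least integer with $2^{Jd}\eps\ge1$. As $d/2-\gamma\ge1-\gamma_1>0$,
\[
\sum_{j\ge0}2^{-\gamma j}\mu_j\le\eps^{1/2}\sum_{j<J}2^{j(d/2-\gamma)}+\sum_{j\ge J}2^{-\gamma j}\le c\,\eps^{\gamma/d}+\frac c\gamma\,\eps^{\gamma/d}.
\]
Adding the bounds for $G'$, $G_0$ and $G_1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $\alpha\ge\alpha_1$, and let $\delta,\eps>0$ satisfy $\delta+\eps^{\gamma/d}\le c_1\Theta$ with some $c_1\le\eps_2$. Since $\Theta\le1$, we have $\delta,\eps\le\eps_2$. For an entire solution of growth $\alpha$ with a $(\delta,\eps)$-close coefficient, Lemmas \ref{key} and \ref{defect} give
\[
(1-\alpha)S\le c\,\frac{\delta+\eps^{\gamma/d}}\gamma\,S\le c\,c_1(1-\alpha)S .
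\]
We fix $c_1=c_1(n,s,\lambda)$ with $c\,c_1<1$. Then $S=0$, so $\mathrm L(\alpha,\delta,\eps)$ holds.

Now let $\alpha$ be as in the theorem, and put $\delta_*=c_0\Theta$ and $\eps_*=(c_0\Theta)^{d/\gamma}$. Under \eqref{law}, $A$ is $(\delta_*,\eps_*)$-close. By Lemma \ref{blow}, it is enough to prove $\mathrm L(\alpha,\delta_*,\eps_*)$. For $\alpha\ge\alpha_1$ we have just done so, provided $2c_0\le c_1$. For $\alpha<\alpha_1$ we have $\delta_*,\eps_*\le2c_0$, because $\Theta\le2$ and $d/\gamma\ge1$. Choose $c_0$ so small that also
\[
2c_0+(2c_0)^{\gamma_1/d}\le c_1(1-\alpha_1)\gamma_1 .
\]
Then $\mathrm L(\alpha_1,\delta_*,\eps_*)$ holds. This suffices, since an entire solution of growth $\alpha$ also has growth $\alpha_1$.
\end{proof}

\section{Optimality of the closeness condition}\label{sec6}
The solution below is a parabolic version of the profile in \cite{Me,BDKL}. The coefficient is different from theirs. We cancel the error of the profile by adding only very long jumps, which occupy a small proportion of every cylinder.

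\begin{proof}[Proof of Theorem \ref{sharp}]
We take $\alpha_0\ge s$, so that $\gamma\le s<1$. Let
\[
\varrho(x,t)=\begin{cases}(|x|^2+|t|^{1/s})^{1/2}&\text{if }d=n+2s,\\ |x|&\text{if }d=n,\end{cases}\qquad u(x,t)=x_1\,\varrho(x,t)^{\alpha-1}.
\]
The function $u$ is continuous and odd in $x$, with $|u|\le|x|^\alpha$ and $|\nabla_xu|\le2|x|^{\alpha-1}\in L^2_{\loc}$. Hence it belongs to the required spaces.

\medskip\noindent\textbf{Step 1: The error of the profile.}
We claim that
\begin{equation}\label{err}
|\partial_tu(x,t)|+\int_{\R^n}\frac{|2u(x,t)-u(x+h,t)-u(x-h,t)|}{|h|^{n+2s}}\,dh\le c(1-\alpha)\varrho(x,t)^{-\gamma}.
\end{equation}
By homogeneity we may assume $\varrho(x,t)=1$. The bound for $\partial_tu$ follows by differentiation. In the integral we may replace $u(\cdot,t)$ with the odd function $w(y)=y_1(\varrho(y,t)^{\alpha-1}-1)$, as the two differ by a linear function. We have
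\[
|\varrho^{\alpha-1}-1|\le(1-\alpha)|\log\varrho|\max\{1,\varrho^{\alpha-1}\},
\]
and each derivative of $\varrho^{\alpha-1}$ carries the factor $\alpha-1$. Consequently,
\begin{gather*}
|\nabla^2w|\le c(1-\alpha)\ \text{ in }B_{1/2}(x),\qquad|w|\le c(1-\alpha)\ \text{ in }B_4,\\
|\nabla w(y)|\le c(1-\alpha)\log|y|\ \text{ for }|y|\ge2 .
\end{gather*}
The first two bounds control the region $|h|\le3$. For $|h|>3$, oddness gives
\[
|w(x+h)+w(x-h)|=|w(h+x)-w(h-x)|\le c(1-\alpha)\log|h| .
\]
This proves \eqref{err}. Since $\varrho^{-\gamma}$ is locally integrable, Fubini's theorem shows that $\partial_tu+\cL_1u=g$ in the weak sense, where $g$ is odd in $x$ and $|g|\le c(1-\alpha)\varrho^{-\gamma}$.

\medskip\noindent\textbf{Step 2: A flux along long jumps.}
Let $M\ge M_0$, where $M_0=M_0(n,s)\ge8^{1/s}$ is fixed below, and set
\[
\Sigma=\big\{(x,y,t):\ y_1>|y|/2,\ |y|>M\varrho(x,t)\big\}.
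\]
On $\Sigma$ we have $\varrho(y,t)\le2|y|$ and $|y|/2\le|x-y|\le2|y|$. Moreover,
\begin{equation}\label{gap}
u(y,t)-u(x,t)\ge\tfrac14|y|^\alpha-M^{-\alpha}|y|^\alpha\ge\tfrac18|y|^\alpha\qquad\text{on }\Sigma .
\end{equation}
We look for a bounded function $\zeta\ge0$ such that $J(x,y,t)=\zeta(x,t)|y|^{-n-\gamma}\one_\Sigma(x,y,t)$ satisfies
\begin{equation}\label{flux}
\int_{\R^n}\big(J(x,y,t)-J(y,x,t)\big)\,dy=g_+(x,t).
\end{equation}
Let $\omega$ be the area of $\{|y|=1,\ y_1>\frac12\}$. Then $\int J(x,y,t)\,dy=\omega\gamma^{-1}(M\varrho)^{-\gamma}\zeta$, and \eqref{flux} reads
\[
\zeta=\frac{\gamma(M\varrho)^\gamma}\omega\,g_++\mathcal K\zeta,\qquad\mathcal K\zeta(x,t)=\frac{\gamma(M\varrho(x,t))^\gamma}{\omega|x|^{n+\gamma}}\int_{\R^n}\zeta(y,t)\one_\Sigma(y,x,t)\,dy .
\]
The last integrand vanishes unless $|y|<|x|/M$ and $\varrho(x,t)\le2|x|$. So $\mathcal K$ preserves positivity, and its norm on $L^\infty$ is at most $c(n)M^{\gamma-n}\le c(n)/M$. We fix $M_0$ so that this is at most $\frac12$. The Neumann series gives a solution with
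\[
0\le\zeta\le c\,\Theta M^\gamma .
\]
It is independent of $t$ if $d=n$. Both terms in \eqref{flux} are bounded by a multiple of $\varrho^{-\gamma}$.

\medskip\noindent\textbf{Step 3: The coefficient.}
Define
\[
k(x,y,t)=\frac{J(x,y,t)|x-y|^{n+2s}}{2(u(y,t)-u(x,t))}\ \text{ on }\Sigma,\qquad k=0\ \text{ elsewhere},
\]
and put $G(x,y,t)=k(x,y,t)+k(y,x,t)$. By \eqref{gap}, $0\le G\le c\,\Theta M^\gamma$. By \eqref{flux},
\[
\cL_Gu(x,t)=2\int_{\R^n}G(x,y,t)\frac{u(x,t)-u(y,t)}{|x-y|^{n+2s}}\,dy=-g_+(x,t),
\]
and the integral converges absolutely with a locally integrable bound. Let $\check G(x,y,t)=G(-x,-y,t)$. Since $u$ and $g$ are odd in $x$, we get $\cL_{\check G}u(x,t)=g_+(-x,t)=(-g)_+(x,t)$. Therefore $A=1+G+\check G$ is symmetric and satisfies
\[
\partial_tu+\cL_Au=0\quad\text{in }\R^{n+1},\qquad1\le A\le1+C_1\Theta M^\gamma,
\]
where $C_1=C_1(n,s)$.

\medskip\noindent\textbf{Step 4: Closeness.}
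Suppose that $A\le\lambda$, and take any cylinder $Q_\rho(z_0)$. If $(x,y,t)\in\Sigma$ and $x,y\in B_\rho(x_0)$, then $|y|\le2|x-y|<4\rho$. For such $y$, the set of $(x,t)\in Q_\rho(z_0)$ with $M\varrho(x,t)<|y|$ has measure at most $cM^{-d}|y|^n\rho^{2s}$. This holds for both values of $d$. The function $A-1$ is supported on $\Sigma$ and three reflected copies of it. Hence the left-hand side of \eqref{close}, with $a\equiv1$ and $\delta=0$, is at most
\[
c\,\rho^{-n-2}\int_{B_{4\rho}}\frac{M^{-d}|y|^n\rho^{2s}}{|y|^{n+2s-2}}\,dy\le C_2M^{-d},
\]
where $C_2=C_2(n,s,\lambda)\ge1$.

We choose $\alpha_0$ so that $C_1M_0\Theta\le\lambda-1$ for $\alpha\ge\alpha_0$, and we set $C_0=2C_1\max\{M_0,C_2/(\lambda-1)\}$. By assumption, $\delta\ge C_0\Theta/2$ or $\eps^{\gamma/d}\ge C_0\Theta/2$. In the first case take $M=M_0$. Then $0\le A-1\le\min\{\delta,\lambda-1\}$. In the second case define $M$ by $C_1\Theta M^\gamma=\lambda-1$. Then $M\ge M^\gamma\ge M_0$, $A\le\lambda$, and
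\[
(C_2M^{-d})^{\gamma/d}\le C_2M^{-\gamma}\le C_0\Theta/2\le\eps^{\gamma/d}.
\]
In both cases $A$ satisfies \eqref{condA} and is $(\delta,\eps)$-close in $\R^{n+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{loss}]
Let $\mathcal Q=(\delta+\eps^{\gamma/d})/\Theta$. Theorem \ref{main} gives $\alpha_*\ge\alpha$ if $\mathcal Q\le c_0$. After a translation, Theorem \ref{sharp} gives $\alpha_*\le\alpha$ if $\mathcal Q\ge C_0$ and $\alpha\ge\alpha_0$. Near the endpoint, $\Theta\asymp(\min\{2s,1\}-\alpha)^\nu$, where $\nu=1$ for $s\ne\frac12$ and $\nu=2$ for $s=\frac12$. This proves the formula for $\alpha_*(\delta,0)$.

Now let $\delta=0$ and $\tau>0$. If $s\le\frac12$, put $L=\log(1/\eps)$ and choose $\gamma=\tau d\,(\log L)/L$. Then $\mathcal Q$ is comparable to $L^{\nu-\tau}(\log L)^{-\nu}$. This tends to $0$ for $\tau>\nu$ and to $\infty$ for $\tau<\nu$. If $s>\frac12$, choose $1-\alpha=\tau\eps^{(2s-1)/d}$. Then $\mathcal Q\to1/(\tau(2s-1))$, and we take $\tau$ large or small.

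These asymptotics do not change if $\eps$ is multiplied by a constant. By Lemma \ref{bmolem}, condition \eqref{bmo} implies $(0,c\eps)$-closeness locally. Conversely, \eqref{close} with $\delta=0$ and $a\equiv1$ implies \eqref{bmo} with $c\eps$, because the weight is at least $(2\rho)^{2-2s-n}$. This proves the last assertion.
\end{proof}

\appendix
\section{Coefficients of small mean oscillation}\label{app}

\begin{lem}\label{bmolem}
If \eqref{bmo} holds for all cylinders contained in $Q_{5R}(z_0)$, then $A$ is $(0,c\eps)$-close in $Q_R(z_0)$, where $c=c(n,s)$.
\end{lem}

\begin{proof}
If $Q_\rho(z)\subset Q_R(z_0)$, then $Q_{5\rho}(z)\subset Q_{5R}(z_0)$. By scaling, it suffices to verify \eqref{close} on $Q_1$ when \eqref{bmo} holds in $Q_5$. We take $a(t)=\overline A_{B_5}(t)$.

Let $\rho_k=4\cdot2^{-k/(2s)}$ and $B^k=B_{\rho_k}(w)$ for $k\ge0$ and $w\in B_1$. The interval $I_4$ is the union of $2^k$ intervals of length $\rho_k^{2s}$. Hence
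\[
\int_{I_4}\fint_{B^k}\fint_{B^k}|A-\overline A_{B^k}|\,dx\,dy\,dt\le c\eps .
\]
It follows that $\overline A_{B^{k+1}}-\overline A_{B^k}$ has norm at most $c\eps$ in $L^1(I_4)$. The same is true of $\overline A_{B^0}-a$, by \eqref{bmo} on $Q_5$. Thus
\[
\int_{I_1}\fint_{B^k}\fint_{B^k}|A-a|\,dx\,dy\,dt\le c(k+1)\eps .
\]
Two points $x,y\in B_1$ with $|x-y|<\rho_k/2$ both lie in $B_{\rho_k}(w)$ for all $w\in B_1\cap B_{\rho_k/2}(x)$. This set has measure at least $\rho_k^n/c$. Integrating in $w$, we find
\[
\int_{I_1}\iint_{\{x,y\in B_1,\ |x-y|<\rho_k/2\}}|A-a|\,dx\,dy\,dt\le c(k+1)\rho_k^n\,\eps .
\]
Splitting \eqref{close} into the regions $\rho_{k+1}\le2|x-y|<\rho_k$, we bound its left-hand side by $c\eps\sum_k(k+1)\rho_k^{2-2s}\le c\eps$.
\end{proof}

\end{document}
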